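\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\title{The conditioning of reductions to tridiagonal and other sparse forms under similarity, congruence, and *congruence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\area}{area}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}
\maketitle

\begin{abstract}
Complex linear operators, bilinear or sesquilinear forms, and pairs of symmetric, skew-symmetric, or Hermitian forms all have tridiagonal matrices. We prove that none of these reductions can be made well conditioned. A bound on the condition number that depends only on the size $n$ exists precisely for $n\le4$. If the data may be perturbed by $\eps$, then for large $n$ the worst case requires a condition number of about $1/\eps$, as does diagonalization. For similarity to a matrix with $N$ nonzero entries, the optimal condition number is $\eps^{-1+\Theta(N/n^2)}$, up to a factor polynomial in $n$.
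\end{abstract}

\section{Introduction}

We find how ill conditioned a change of basis must be, in the worst case, if it is to produce tridiagonal matrices of
\begin{itemize}
\item[\rm(i)] a linear operator,
\item[\rm(ii)] a bilinear or sesquilinear form, or
\item[\rm(iii)] a pair of symmetric, skew-symmetric, or Hermitian forms
\end{itemize}
on $\mathbb C^n$. Tridiagonal matrices turn out to be essentially as hard to reach as diagonal ones, and so are all matrices with $o(n^2)$ nonzero entries.

Tridiagonal matrices of (i)--(iii) always exist. For (i) this is Jordan's theorem. For (ii) and (iii), Futorny, Horn, and Sergeichuk \cite{fhs} constructed tridiagonal canonical forms and pointed out their connection with tridiagonalization by orthogonal and unitary similarity. Unitary transformations, which are the ones wanted in computations, suffice for (i) if $n\le4$ \cite{dav-dok,pati} and do not suffice if $n\ge5$ \cite{fon-wu,lon,stu}. Other zero patterns that can be reached unitarily were studied by An and Djokovi\'c \cite{an-dok}.

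Let $\|\cdot\|$ be the spectral norm and let $\kappa(S):=\|S\|\,\|S^{-1}\|$. Transformations with moderate $\kappa(S)$ would serve almost as well as unitary ones. They depend on as many parameters as arbitrary transformations, so the usual dimension count does not exclude them, and they have long been sought. Wilkinson \cite{wil62} exhibited the instability of tridiagonalization by elimination. Later work on the problem includes \cite{gei,par} for operators and \cite{gar,sid,tis} for symmetric pairs. We know of no earlier result showing that \emph{every} tridiagonalizing transformation can be badly conditioned.

The best general upper bounds come from diagonalization. Banks, Kulkarni, Mukherjee, and Srivastava \cite{bkms} proved a conjecture of Davies \cite{dav} by showing that each matrix of norm $1$ is within $\eps$ of a matrix that can be diagonalized with $\kappa(S)\le4n^{3/2}(1+1/\eps)$; see \cite{jss} for real perturbations. A Jordan block shows that the power of $\eps$ is nearly optimal for diagonalization. But a Jordan block is already tridiagonal.

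We call a matrix \emph{$N$-sparse} if it has at most $N$ nonzero entries, in arbitrary positions. Denote by $\kappa_n(N,\eps)$ the infimum of the numbers $c$ with the following property: for each $n\times n$ complex matrix $A$ with $\|A\|\le1$ there are $E$ and $S$ such that
\[
\|E\|\le\eps,\qquad \kappa(S)\le c,\qquad S^{-1}(A+E)S\ \text{ is $N$-sparse}.
\]
Throughout the paper $n\ge2$, $n\le N\le n^2$, and logarithms of real numbers are to base $2$. The positive constants $C$ and $\eps_0$, and those implied by $O(\cdot)$, are absolute. The following three theorems are proved in Sections \ref{s_sim}, \ref{s_pair}, and \ref{s_ex}.

\begin{theorem}\label{t_sim}
{\rm(a)} If $0<\eps\le1$, then
\[
n^{-C}\eps^{-1+CN/n^2}\le\kappa_n(N,\eps)\le n^{C}\eps^{-1+N/(3n^2)}.
\]

{\rm(b)} If $0<\eps\le\eps_0$ and $N\le n^2/\log^3(1/\eps)$, then
\[
\kappa_n(N,\eps)\ge\frac1{\eps\log^7(1/\eps)}.
\]
Both lower bounds hold even if $A$ is restricted to real matrices.
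\end{theorem}

For $N=n$ our upper bound is achieved with diagonal matrices. Hence the worst-case condition number for tridiagonalization is $\eps^{-1+\Theta(1/n)}$, up to a power of $n$. Davies measures the accuracy of a reduction at precision $u$ by $\|E\|+\kappa(S)u$. By (b) with $\eps=\sqrt u$, for large $n$ no method of tridiagonalization can guarantee accuracy better than $\sqrt u$ in this sense, apart from a logarithmic factor.

We consider matrix pairs $(A,B)$ of four \emph{types}: both symmetric; $A$ symmetric and $B$ skew-symmetric; both skew-symmetric; both Hermitian. A pair is transformed to $(S^\star AS,S^\star BS)$, where $S^\star=S^*$ for Hermitian pairs and $S^\star=S^T$ otherwise. As in \cite{fhs}, problem (ii) is contained in (iii): write the matrix of a form as $A+B$ with $(A,B)$ of the second type, or as $A+iB$ with $(A,B)$ of the fourth type. This preserves tridiagonality and changes norms by a factor of at most $2$.

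\begin{theorem}\label{t_pair}
Fix one of the four types, with $n$ even if both matrices are skew-symmetric, and let $0<\eps\le1$.

{\rm(a)} Let $b$ be either lower bound in Theorem \ref{t_sim}, under its hypotheses. There is a real pair $(A,B)$ of the given type, with $\|A\|,\|B\|\le1$, such that $\kappa(S)\ge b$ whenever $\|A'-A\|,\|B'-B\|\le\eps$ and both $S^\star A'S$ and $S^\star B'S$ are $N$-sparse.

{\rm(b)} For each pair $(A,B)$ of the given type with $\|A\|,\|B\|\le1$, there are a pair $(A',B')$ of that type with $\|A'-A\|,\|B'-B\|\le\eps$ and a matrix $S$ with $\kappa(S)\le n^C/\eps$ such that $(S^\star A'S,S^\star B'S)$ is a direct sum of pairs of sizes $1$ and $2$. In particular, it is tridiagonal.
\end{theorem}

If no perturbation is allowed, then transformations with bounded condition number cannot guarantee more zeros than Schur's triangular form has.

\begin{theorem}\label{t_ex}
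{\rm(a)} Consider $n\times n$ matrices under similarity, or pairs of any one of the four types. If $n\le4$, then each of them can be tridiagonalized by a unitary $S$. If $n\ge5$, then there is no $c$ such that each of them can be tridiagonalized with $\kappa(S)\le c$.

{\rm(b)} $\kappa_n(N,0)=1$ if $N\ge n(n+1)/2$, and $\kappa_n(N,0)=\infty$ otherwise.

{\rm(c)} There is an $n\times n$ integer matrix $A=[a_{ij}]$, with $|a_{ij}|\le12n^6$ and with $a_{ij}=0$ for $|i-j|>CN/n$, such that
\[
\kappa(S)\ge n^{n^2/(CN)-C}\quad\text{whenever $S^{-1}AS$ is $N$-sparse.}
\]
\end{theorem}

Thus there are integer matrices of bounded bandwidth, with polynomially bounded entries, for which every tridiagonalizing similarity has condition number $n^{\Omega(n)}$.

The main step is Theorem \ref{t_main}. We rescale a permutation matrix along the Krylov subspaces of a random subspace. A well-conditioned sparse form of the result would locate this subspace using too few parameters. Counting arguments for approximation by algebraic families go back to Warren \cite{war}, and metric entropy was applied to matrix approximation by Herrero and Szarek \cite{her-sza}. In the upper bounds we use the area of the pseudospectrum, as in \cite{bkms}, and the principle that an ill-conditioned eigenvalue signals a nearby multiple eigenvalue \cite{dem,wil72}.

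\section{Five lemmas}

The first two lemmas are needed for the lower bounds and the other three for the upper bounds. All five rest on standard arguments.

\begin{lemma}\label{l_sign}
Let $X(a)$, $a\in\Omega\subset\mathbb R^\nu$, be $n\times n$ matrices of norm at most $1$. Suppose that the real and imaginary parts of their entries have the form $f(a)/g(a)$, where $f,g$ are real polynomials of degree at most $d$ $(d\ge1)$ and $g>0$ on $\Omega$. If $0<\delta\le1$, then $\Omega$ is a union of at most $(80edn^3/\delta)^\nu$ sets, on each of which $\|X(a)-X(a')\|\le\delta$.
\end{lemma}

\begin{proof}
By Warren's theorem \cite{war}, $k\ge\nu$ real polynomials of degree at most $d$ in $\nu$ variables take at most $(4edk/\nu)^\nu$ sequences of nonzero signs. Replacing each polynomial $p$ by the two polynomials $p\pm\eta$ with small $\eta>0$, we get at most $(8edk)^\nu$ sequences when the sign $0$ is allowed. The last bound is trivial if $k<\nu$.

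Apply it to the polynomials $f-\frac{j\delta}{2n}g$ with integers $|j|\le2n/\delta$. There are at most $10n^3/\delta$ of them. If $a$ and $a'$ give the same signs, then all entries of $X(a)-X(a')$ have modulus at most $\delta/n$.
\end{proof}

\begin{lemma}\label{l_tube}
The unit vectors in $\mathbb R^m$ within distance $t\le1$ of a given subspace of dimension at most $m/2$ form a set of normalized measure at most $(2t)^{m/2}$.
\end{lemma}

\begin{proof}
This measure is the fraction of the unit ball occupied by the cone over the set. Stretch the orthogonal complement of the subspace by $1/t$. This maps the cone into the ball of radius $\sqrt2$ and multiplies its volume by at least $t^{-m/2}$.
\end{proof}

We write $\sigma_k(Y)$ for the $k$th largest singular value of $Y$.

\begin{lemma}\label{l_haar}
Let $Y$ be an $n\times k$ matrix of rank $k$, and let $Q$ be uniformly distributed among the complex $n\times k$ matrices with orthonormal columns. Then $\mathbb E\|(Q^*Y)^{-1}\|\le3n^2/\sigma_k(Y)$.
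\end{lemma}

\begin{proof}
By the polar decomposition and unitary invariance, we may take $Y=[I_k\ 0]^T$. Write $Q=G(G^*G)^{-1/2}$, where $G$ has independent standard complex Gaussian entries. Let $G_1$ consist of its first $k$ rows and $G_2$ of the others. Then
\[
\|(Q^*Y)^{-1}\|=\|GG_1^{-1}\|\le1+\|G_2\|\,\|G_1^{-1}\|.
\]
The norm of a row of $G_1^{-1}$ is the reciprocal of the distance from a column of $G_1$ to the span of the other columns, so its mean is $\sqrt\pi$. Hence $\mathbb E\|G_1^{-1}\|\le2n$. Also $\mathbb E\|G_2\|\le n$, and $G_1,G_2$ are independent.
\end{proof}

\begin{lemma}\label{l_free}
Let $\Phi\ne0$ be a polynomial on $\mathbb C^\nu$ of degree at most $d$ $(d\ge1)$. For all $a\in\mathbb C^\nu$ and $h>0$ there is $b\in a+[-h,h]^\nu$ such that $\Phi(b+z)\ne0$ for all $z\in\mathbb C^\nu$ with $\sum|z_i|\le h/(2d^2)$.
\end{lemma}

\begin{proof}
Let $b$ maximize $|\Phi|$ on the cube; then $\Phi(b)\ne0$. Markov's inequality for the derivative of a polynomial, applied repeatedly, gives $|\partial^\alpha\Phi(b)|\le(d^2/h)^{|\alpha|}|\Phi(b)|$. By Taylor's formula, $|\Phi(b+z)-\Phi(b)|\le(e^{1/2}-1)|\Phi(b)|$.
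\end{proof}

\begin{lemma}\label{l_bloch}
Let $f$ be holomorphic in the disc $|t|<\eta$.

{\rm(a)} If the values of $f$ lie in a set $\Omega$, then $\eta|f'(0)|=O(\sqrt{\area\Omega})$.

{\rm(b)} If $f$ has no zeros and $\chi(t,f(t))=0$ for a polynomial $\chi\ne0$ of degree at most $n$ in $t$, then $\eta|f'(0)|=O(n|f(0)|)$.
\end{lemma}

\begin{proof}
By Bloch's theorem, the image of $f$ contains a disc of radius $\beta\eta|f'(0)|$ with an absolute constant $\beta>0$. This proves (a).

For (b), apply Bloch's theorem to a branch of $\ln f$. If the radius $\beta\eta|f'(0)/f(0)|$ exceeds $\pi n$, then $f$ takes each of infinitely many values $\mu$ at $n+1$ distinct points. For these $\mu$ the polynomial $\chi(\cdot,\mu)$ is zero, and so $\chi=0$, a contradiction.
\end{proof}

\section{Rescaled orthogonal matrices}\label{s_main}

In this section we construct the matrices that give our quantitative lower bounds. Fix integers $L,\ell\ge1$ and a number $0<\tau<1$. We treat two cases together: the \emph{single case} $m:=n$, intended for operators, and the \emph{double case} $m:=\lfloor n/2\rfloor$, intended for pairs.

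Let $U$ be an $m\times m$ direct sum of $\lceil m/\ell\rceil$ cyclic permutation matrices of sizes at most $\ell$. Put $r:=\lfloor m/(4L)\rfloor$. For each tuple $\mathbf v=(v_1,\dots,v_r)$ of unit vectors in $\mathbb R^m$, define
\begin{equation}\label{kry}
\mathcal K_j:=\operatorname{span}\{U^av_i:|a|\le j,\ 1\le i\le r\},\qquad0\le j<L.
\end{equation}
Then $\dim\mathcal K_{L-1}\le m/2$. Put also $\mathcal K_{-1}:=0$ and $\mathcal K_L:=\mathbb R^m$. Let $M$ be the symmetric matrix that acts as multiplication by $\tau^j$ on $\mathcal K_j\cap\mathcal K_{j-1}^\perp$ for $j=0,\dots,L$, and let
\[
W:=\frac\tau3M^{-1}UM.
\]
Both $U$ and $U^T$ map $\mathcal K_j$ into $\mathcal K_{j+1}$, so $U$ is block tridiagonal with respect to these $L+1$ subspaces. Each of its three block diagonals has norm at most $1$, and conjugation by $M$ multiplies them by $\tau^{-1}$, $1$, and $\tau$. Hence $\|W\|\le1$.

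In the single case put $\hat U:=U$, $\hat M:=M$, and $\hat W:=W$. In the double case fix a sign and put
\begin{gather*}
\hat U:=U\oplus(\pm U^T)\oplus0_{n-2m},\qquad \hat M:=M\oplus\tau^LM^{-1}\oplus I_{n-2m},\\
\hat W:=W\oplus(\pm W^T)\oplus0_{n-2m}.
\end{gather*}
In both cases
\begin{equation}\label{hat}
\hat W=\frac\tau3\hat M^{-1}\hat U\hat M,\qquad\|\hat M\|\le1,\qquad\|\hat M^{-1}\|\le\tau^{-L}.
\end{equation}
The similarity $S=\hat M^{-1}$ makes $\hat W$ sparse and has $\kappa(S)\le\tau^{-L}$. We prove that for a suitable $\mathbf v$ one cannot do much better.

\begin{theorem}\label{t_main}
There is an absolute constant $C_0$ with the following property. Suppose that either
\begin{itemize}
\item[\rm(I)] $\ell=n$, $\delta=1/(12n)$, and $L\le n^2/(C_0N)$; or
\item[\rm(II)] $\ell=L^3$, $\delta=1/24$, $\tau=1/2$, $L\ge C_0$, and $N\le n^2/L^3$.
\end{itemize}
Then $\mathbf v$ can be chosen so that $\kappa(S)>\delta^2\tau^{-L}$ whenever
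\begin{equation}\label{main}
S^{-1}\hat M^{-1}(\hat U+E)\hat MS=T_1^{-1}T_2,\qquad\|E\|\le\delta/\ell^2,
\end{equation}
with $N$-sparse $T_1,T_2$ such that $\kappa(T_1)\le3\kappa(S)^2$.
\end{theorem}

\begin{proof}
Suppose not. For each $\mathbf v$ choose $S,E,T_1,T_2$ as in \eqref{main} with $\kappa(S)\le\delta^2\tau^{-L}$. Multiplying $S$ and the pair $(T_1,T_2)$ by scalars, we make
\[
\|S^{-1}\|=1,\qquad\|S\|\le\delta^2\tau^{-L},\qquad\|T_1\|=1.
\]
Write $T:=T_1^{-1}T_2$ and $R:=\hat MS$, so that $RTR^{-1}=\hat U+E$.
\medskip

\emph{Step 1: recovering $R$ from few parameters.} Let $Z_0$ be the matrix whose columns are the first standard unit vectors of the cyclic or zero blocks of $\hat U$. It has $s\le n/\ell+3$ columns. If $\ell_i\le\ell$ is the size of the $i$th block, then the vectors $\hat U^jZ_0e_i$ with $0\le j<\ell_i$ form an orthonormal basis, which does not depend on $\mathbf v$. For an $n\times n$ matrix $Y$ and an $n\times s$ matrix $Z$, define the $n\times n$ matrix $K(Y,Z)$ by
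\[
K(Y,Z)\,\hat U^jZ_0e_i=Y^jZe_i,\qquad0\le j<\ell_i.
\]
Then $K(\hat U,Z_0)=I$. Grouping the basis vectors by $j$ gives
\begin{equation}\label{lip}
\|K(Y,Z)-K(Y',Z')\|\le\sum_{j<\ell}\|Y^jZ-Y'^jZ'\|.
\end{equation}
Put $Z:=R^{-1}Z_0$ and $K:=K(T,Z)$. Then $K=R^{-1}K(\hat U+E,Z_0)$. Since $\|(\hat U+E)^j-\hat U^j\|\le(1+\|E\|)^j-1\le2j\|E\|$ for $j\le\ell$, we obtain
\begin{equation}\label{rec}
K=R^{-1}(I+F),\qquad\|F\|\le\ell^2\|E\|\le\delta.
\end{equation}

\emph{Step 2: locating $\mathbf v$.} Define
\[
X:=(I+\delta^2K^*K)^{-1}.
\]
This Hermitian matrix depends only on $T_1,T_2,Z$, and $0\le X\le I$. From $(I-X)^2\le\delta^2K^*K$ and $X^2\le\delta^{-2}(K^*K)^{-1}$ we have
\begin{equation}\label{test}
\|(I-X)y\|\le\delta\|Ky\|,\qquad\|Xy\|\le\delta^{-1}\|(K^*)^{-1}y\|
\end{equation}
for all $y$. Identify $\mathbb R^m$ with the first $m$ real coordinates of $\mathbb C^n$.

Take $y:=(I+F)^{-1}v_i$. Then $\|y-v_i\|\le2\delta$, and $Ky=S^{-1}\hat M^{-1}v_i=S^{-1}v_i$ has norm at most $1$. By \eqref{test},
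\begin{equation}\label{in}
\|(I-X)v_i\|\le3\delta.
\end{equation}
Now let $u\in\mathbb R^m$ be a unit vector orthogonal to $\mathcal K_{L-1}$, and take $y:=(I+F)^*u$. Then $\|y-u\|\le\delta$, and $(K^*)^{-1}y=S^*\hat Mu=\tau^LS^*u$ has norm at most $\delta^2$. By \eqref{test},
\begin{equation}\label{out}
\|Xu\|\le2\delta.
\end{equation}

\emph{Step 3: many matrices $X$ are needed.} Suppose that the tuples $\mathbf v$ are divided into $q$ classes so that $\|X-X'\|\le\delta$ for any $\mathbf v,\mathbf v'$ in one class; primes mark the objects that belong to $\mathbf v'$. For each unit vector $u\in\mathbb R^m$ orthogonal to $\mathcal K'_{L-1}$, \eqref{in} and \eqref{out} give
\[
|u^*v_i|\le\|(I-X)v_i\|+\|X-X'\|+\|X'u\|\le6\delta.
\]
Thus all vectors of all tuples in the class of $\mathbf v'$ lie within $6\delta$ of $\mathcal K'_{L-1}$. By Lemma \ref{l_tube}, each class is contained in a subset of the product of $r$ spheres of measure at most $(12\delta)^{mr/2}$.

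We take $C_0\ge12$. Since $N\ge n$, either hypothesis implies $L\le n/12\le m/4$. So $r\ge m/(8L)$ and $mr/2\ge n^2/(144L)$. Therefore
\begin{equation}\label{many}
\log q\ge\frac{n^2}{144L}\log\frac1{12\delta}.
\end{equation}
In each of the cases (I) and (II) we construct a division that violates \eqref{many}.
\medskip

\emph{Step 4: case {\rm(I)}.} Fix two sets of $N$ positions that contain the supports of $T_1$ and $T_2$. There are at most $n^{4N}$ choices. Since $s\le4$, the triple $(T_1,T_2,Z)$ is then given by at most $12N$ real parameters. Put $\Delta:=\det T_1$. The entries of $K_0:=\Delta^nK$ are polynomials of degree at most $n^2+1$ in these parameters, and
\[
X=|\Delta|^{2n}\bigl(|\Delta|^{2n}I+\delta^2K_0^*K_0\bigr)^{-1}.
\]
By Cramer's rule, Lemma \ref{l_sign} applies with $d=4n^3$. It gives a division with $\log q=O(N\log n)$. The right side of \eqref{many} is at least $(C_0/144)N\log n$, which is a contradiction for large $C_0$.
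\medskip

\emph{Step 5: case {\rm(II)}.} Here $n\le N\le n^2/\ell$, so $\ell\le n$ and $s\le4n/\ell$. There are $\binom{n^2}N^2\le(e\ell)^{2n^2/\ell}$ choices of the two sets of positions. For each choice, $(T_1,T_2,Z)$ lies in a real vector space of dimension $\nu\le12n^2/\ell$, which we norm by the largest of the three spectral norms.

We have $\|R\|,\|R^{-1}\|\le2^L$ and $\|(\hat U+E)^j\|\le3$ for $j\le\ell$. Consequently
\[
T_1,\quad T_1^{-1},\quad T_2,\quad Z,\quad K,\quad T^j\ \ (j\le\ell)
\]
all have norm at most $3\cdot4^L$. Use \eqref{lip}, the inequality $\|X-X'\|\le\|K^*K-K'^*K'\|$, and the identities
\[
T_1^{-1}-T_1'^{-1}=T_1^{-1}(T_1'-T_1)T_1'^{-1},\qquad T^j-T'^j=\sum_{a<j}T^a(T-T')T'^{\,j-1-a}.
\]
They show that $\|X-X'\|$ is at most $2^{O(L)}$ times the distance between the triples of $\mathbf v$ and $\mathbf v'$. A ball of radius $\rho$ in a $\nu$-dimensional normed space is covered by at most $(3\rho/\eta)^\nu$ balls of radius $\eta\le\rho$. Taking $\rho=3\cdot4^L$ and $\eta=2^{-O(L)}$, we obtain a division with
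\[
\log q=O(n^2L/\ell)=O(n^2/L^2).
\]
This contradicts \eqref{many} for large $C_0$, since $L\ge C_0$.
\end{proof}

\section{Matrices with respect to similarity}\label{s_sim}

This section contains the proof of Theorem \ref{t_sim}.

\subsection{Lower bounds}

We prove a slightly stronger statement, which also serves for pairs.

\begin{lemma}\label{l_low}
Let $b$ be either lower bound in Theorem \ref{t_sim}, under its hypotheses. In both the single and the double case there is a real $m\times m$ matrix $W$ with $\|W\|\le1$ such that $\kappa(S)\ge b$ whenever
\begin{equation}\label{low}
\|\hat W-ST_1^{-1}T_2S^{-1}\|\le4\eps
\end{equation}
with $N$-sparse $T_1,T_2$ such that $\kappa(T_1)\le3\kappa(S)^2$.
\end{lemma}

\begin{proof}
Take $W$ from Section \ref{s_main}. By \eqref{hat}, the inequality \eqref{low} implies \eqref{main}, with $T_2$ multiplied by $3/\tau$, provided that
\begin{equation}\label{cond}
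12\eps\tau^{-L-1}\le\delta/\ell^2.
\end{equation}

For the bound in (a), put $L:=\lfloor n^2/(C_0N)\rfloor$. If $L=0$ or $144n^3\eps\ge1$, then $b\le1$ for large $C$ and there is nothing to prove. Otherwise use case (I) with $\tau^{L+1}=144n^3\eps$. Then \eqref{cond} holds, and
\[
\kappa(S)>\delta^2\tau^{-L}\ge144^{-2}n^{-5}\eps^{-1+1/(L+1)}\ge144^{-2}n^{-5}\eps^{-1+C_0N/n^2}.
\]

For the bound in (b), use case (II) with the largest integer $L$ that satisfies \eqref{cond}, that is, $576\,\eps\,2^LL^6\le1$. If $\eps_0$ is small, then $C_0\le L\le\log(1/\eps)-1$, and so $N\le n^2/L^3$. By the maximality of $L$,
\[
\kappa(S)>\frac{2^L}{576}>\frac1{2\cdot576^2\,\eps(L+1)^6}\ge\frac1{\eps\log^7(1/\eps)}.\qedhere
\]
\end{proof}

The single case with $T_1=I$ and $T_2=S^{-1}(W+E)S$ gives both lower bounds in Theorem \ref{t_sim}.

\subsection{Upper bound}

Let $\|A\|\le1$. Put
\[
r:=\Bigl\lfloor\frac{N-n}{2n}\Bigr\rfloor,\qquad k:=n-r,\qquad p:=\frac{3n^2}N.
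\]
Then $(2r+1)n\le N<3(r+1)n$, so $p\ge\max\{3,n/(r+1)\}$. A matrix whose leading $k\times k$ block is diagonal is $N$-sparse. We first make the pseudospectrum of this block small and then diagonalize it.

Let $P$ and $Q$ be independent random $n\times k$ matrices as in Lemma \ref{l_haar}, and complete $Q$ to a unitary matrix $[Q\ Q_\perp]$. Put
\[
S_0:=[P\ Q_\perp],\qquad\xi:=\|(Q^*P)^{-1}\|.
\]
The block rows of $S_0^{-1}$ are $(Q^*P)^{-1}Q^*$ and $Q_\perp^*(I-P(Q^*P)^{-1}Q^*)$. Hence $\kappa(S_0)\le6\xi$, and the leading block of $S_0^{-1}AS_0$ is
\[
A_0:=(Q^*P)^{-1}Q^*AP,\qquad\|A_0\|\le\xi.
\]

Suppose that $z$ is not an eigenvalue of $A$, and let $V$ consist of the first $k$ left singular vectors of $zI-A$. We have
\[
\|(zI-A_0)^{-1}\|\le\|(Q^*(zI-A)P)^{-1}\|,\qquad\sigma_k((zI-A)P)\ge\sigma_k(V^*(zI-A)P).
\]
Apply Lemma \ref{l_haar} first to $Q$ with $Y=(zI-A)P$, and then to $P$ with $Y=(zI-A)^*V$. This gives
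\begin{equation}\label{res}
\mathbb E\|(zI-A_0)^{-1}\|\le9n^4/\sigma_k(zI-A).
\end{equation}
If $|z|>2$, then $\sigma_k(zI-A)\ge1$. If $|z|\le2$ and $d$ is the distance from $z$ to the spectrum of $A$, then
\[
d^n\le|\det(zI-A)|\le3^{k-1}\sigma_k(zI-A)^{r+1},
\]
and so $\sigma_k(zI-A)\ge(d/3)^p$.

Let $\Omega:=\{z:\sigma_k(zI-A_0)\le\eps\}$. By \eqref{res}, a point $z$ lies in $\Omega$ with probability at most $9n^4\eps/\sigma_k(zI-A)$. Since $p\ge3$, the expected area of the part of $\Omega$ in the disc $|z|\le10n^2$ is at most
\[
9n^4\Bigl(n\int_{\mathbb C}\min\{1,\eps(3/|z|)^p\}\,dx\,dy+100\pi n^4\eps\Bigr)\le n^{O(1)}\eps^{2/p}.
\]
Also $\mathbb E\xi\le3n^2$. Fix $P$ and $Q$ for which neither this area nor $\xi$ exceeds three times its mean. Then all of $\Omega$ lies in the disc, and
\[
\kappa(S_0)\le54n^2,\qquad\area\Omega\le n^{O(1)}\eps^{2/p}.
\]

Apply Lemma \ref{l_free} to the discriminant of the characteristic polynomial. We obtain $E_0$ with $\|E_0\|\le\eps/(2\kappa(S_0))$ and a number $\eta=n^{-O(1)}\eps\le\eps/2$ such that all matrices within $\eta$ of $A_1:=A_0+E_0$ have distinct eigenvalues.

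Let $x$ and $y$ be unit right and left eigenvectors of $A_1$ for an eigenvalue $\mu$. This eigenvalue extends to a holomorphic eigenvalue $\mu(t)$ of $A_1+tyx^*$ for $|t|<\eta$. Its values lie in $\Omega$, and $\mu'(0)=1/(y^*x)$. By Lemma \ref{l_bloch}(a),
\[
1/|y^*x|\le n^{O(1)}\eps^{-1+1/p}.
\]
Let $S_1$ be the matrix of unit right eigenvectors of $A_1$. Then $\|S_1\|\le\sqrt n$, and the rows of $S_1^{-1}$ have norms $1/|y^*x|$. For
\[
S:=S_0(S_1\oplus I_r),\qquad E:=S_0(E_0\oplus0_r)S_0^{-1},
\]
we have $\|E\|\le\eps$ and $\kappa(S)\le n^{O(1)}\eps^{-1+1/p}$, and the leading $k\times k$ block of $S^{-1}(A+E)S$ is diagonal. This proves Theorem \ref{t_sim}.

\section{Pairs of symmetric, skew-symmetric, or Hermitian matrices}\label{s_pair}

\begin{proof}[Proof of Theorem \ref{t_pair}]
(a) We may assume that $\eps\le1/2$, since otherwise $b\le1$. Let $\alpha=-1$ if $A$ is to be skew-symmetric and $\alpha=1$ otherwise; define $\beta$ for $B$ in the same way. Take $W$ from the double case of Lemma \ref{l_low} with the sign $\alpha\beta$, and put
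\[
A:=\begin{bmatrix}0&\alpha I_m\\I_m&0\end{bmatrix}\oplus I_{n-2m},\qquad
B:=\begin{bmatrix}0&\beta W^T\\W&0\end{bmatrix}\oplus0_{n-2m}.
\]
This real pair has the given type, $A$ is orthogonal, and $A^{-1}B=\hat W$. If $\|A'-A\|,\|B'-B\|\le\eps$, then $\|A'^{-1}\|\le2$, $\kappa(A')\le3$, and
\[
\|A'^{-1}B'-\hat W\|=\bigl\|A'^{-1}\bigl((B'-B)-(A'-A)\hat W\bigr)\bigr\|\le4\eps.
\]
The matrices $T_1:=S^\star A'S$ and $T_2:=S^\star B'S$ satisfy $ST_1^{-1}T_2S^{-1}=A'^{-1}B'$ and $\kappa(T_1)\le3\kappa(S)^2$. So Lemma \ref{l_low} gives $\kappa(S)\ge b$.
\medskip

(b) Let $\mathcal V$ be the complex linear span of the pairs of the given type; for the Hermitian type it consists of all pairs. Use coordinates on $\mathcal V$ with respect to the natural basis of pairs of the given type, built from the matrices $E_{jj}$, $E_{jk}\pm E_{kj}$, and $i(E_{jk}-E_{kj})$. Real changes of these coordinates preserve the type.

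For $(A,B)\in\mathcal V$, let $\chi(\mu):=\det(B-\mu A)$, with two exceptions. If both matrices are skew-symmetric, take the Pfaffian instead. If only $B$ is skew-symmetric and $n$ is odd, divide the determinant by $\mu$. Let $\Phi(A,B)$ be the product of the leading coefficient, the constant term, and the discriminant of $\chi$. It is a polynomial of degree at most $2n^2$. Direct sums of pairs of sizes $1$ and $2$ with suitably distinct eigenvalues show that $\Phi\ne0$.

By Lemma \ref{l_free}, within $\eps$ of the given pair there is a pair of the same type such that $\Phi$ has no zeros in $\mathcal V$ within $\eta=n^{-O(1)}\eps$ of it. We denote this new pair by $(A,B)$. Then $\|A\|\le2$, $A$ is nonsingular, and $A^{-1}B$ is diagonalizable. Indeed, its eigenvalues are simple unless both matrices are skew-symmetric. In that case they are double, and the nullity of $B-\mu A$ is even.

Let $\mu$ be a root of $\chi$. Choose unit vectors with $(B-\mu A)x=0$ and $y^T(B-\mu A)=0$. If both matrices are skew-symmetric, let $x,y$ be an orthonormal basis of the kernel. Put
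\[
D:=\begin{cases}
\bar yx^*&\text{for the Hermitian type,}\\
(\bar yx^*+\alpha\bar xy^*)/2&\text{for the other types, where }A^T=\alpha A.
\end{cases}
\]
Then $(D,0)\in\mathcal V$, $\|D\|\le1$, and $y^TDx\ge1/2$.

The root $\mu$ extends to a holomorphic root $\mu(t)\ne0$ for the pairs $(A+tD,B)$ with $|t|<\eta$. The corresponding kernel has constant dimension, so near $t=0$ there is a holomorphic $x(t)$ with $x(0)=x$ and $(B-\mu(t)(A+tD))x(t)=0$. Differentiating and multiplying by $y^T$, we find
\[
\mu'(0)\,y^TAx=-\mu\,y^TDx.
\]
By Lemma \ref{l_bloch}(b), $1/|y^TAx|=O(n/\eta)$. The spectral projection of $A^{-1}B$ for $\mu$ is
\[
\frac{xy^TA}{y^TAx},\qquad\text{or}\qquad\frac{(xy^T-yx^T)A}{y^TAx}\quad\text{if both matrices are skew-symmetric.}
\]
So its norm is at most $n^{O(1)}/\eps$. If $0$ is an eigenvalue, then its projection satisfies the same bound, because all the projections sum to $I$.

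Let $\tilde\mu:=-\mu$ for the second type, $\tilde\mu:=\bar\mu$ for the Hermitian type, and $\tilde\mu:=\mu$ otherwise. Eigenvectors $x_1,x_2$ for $\mu_1,\mu_2$ satisfy
\[
\mu_1\,x_2^\star Ax_1=x_2^\star Bx_1=\tilde\mu_2\,x_2^\star Ax_1.
\]
Hence the spectral subspaces for the sets $\{\mu,\tilde\mu\}$ are mutually orthogonal with respect to both forms. Each has dimension $1$ or $2$. Let the columns of $S$ be orthonormal bases of these subspaces. Then $(S^\star AS,S^\star BS)$ is the required direct sum and $\|S\|\le\sqrt n$. The block rows of $S^{-1}$ have the same norms as the corresponding projections, so $\kappa(S)\le n^{O(1)}/\eps$.
\end{proof}

\section{Reduction without perturbation}\label{s_ex}

In this section $\mathcal U$ is the real vector space of all complex $n\times n$ matrices, or of all pairs of one type. We write $a\cdot S$ for the result of transforming $a\in\mathcal U$ by $S$. The following lemma shows that the dimension count for unitary transformations does apply to transformations with bounded condition number.

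\begin{lemma}\label{l_dense}
Let $\mathcal W\subset\mathcal U$ be closed under multiplication by positive numbers. Suppose that there is $c$ such that each $a\in\mathcal U$ can be transformed into $\mathcal W$ with $\kappa(S)\le c$. Then no nonzero real polynomial on $\mathcal U$ vanishes on the set $\mathcal W\cdot U(n)$ of all unitary transforms of elements of $\mathcal W$.
\end{lemma}

\begin{proof}
Let $h\ne0$ vanish on this set. Replacing $h$ by the average of $h^2$ over $U(n)$, we make it unitarily invariant. Choose $a$ with $h(a)\ne0$. For unit lower triangular $Y$ and positive $D=\diag(d_1,\dots,d_n)$, we have a finite nonzero expansion
\begin{equation}\label{lau}
h(a\cdot YD)=\sum_{\gamma\in\mathbb Z^n}h_\gamma(Y)\,d_1^{\gamma_1}\cdots d_n^{\gamma_n}
\end{equation}
with continuous $h_\gamma$. Choose rationally independent numbers $w_1>\dots>w_n$. Among the $\gamma$ with $h_\gamma\not\equiv0$, exactly one, say $\omega$, maximizes $\sum\gamma_iw_i$. Fix $Y_0$ with $h_\omega(Y_0)\ne0$, and put $\Lambda_t:=\diag(t^{w_1},\dots,t^{w_n})$.

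By hypothesis, there is $S_t$ with $\|S_t\|=1$ and $\|S_t^{-1}\|\le c$ such that $a\cdot Y_0\Lambda_tS_t\in\mathcal W$. By Gram--Schmidt orthogonalization, $S_t=Y_tD_tQ_t$ with unit lower triangular $Y_t$, positive diagonal $D_t$, and unitary $Q_t$. The matrices $Y_t$, $D_t$, and $D_t^{-1}$ are bounded, since $S_t$ ranges over a compact set of nonsingular matrices. We have
\[
h\bigl(a\cdot(Y_0\Lambda_tY_t\Lambda_t^{-1})(\Lambda_tD_t)\bigr)=0,
\]
and $\Lambda_tY_t\Lambda_t^{-1}\to I$ as $t\to\infty$. Expand by \eqref{lau}, divide by the monomial with exponent $\omega$, and let $t\to\infty$. This gives $h_\omega(Y_0)=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t_ex}]
Let $\mathcal W$ be a finite union of subspaces of $\mathcal U$ that are invariant under diagonal unitary transformations and have real codimension greater than $n^2-n$. The semialgebraic set $\mathcal W\cdot U(n)$ has dimension at most $\dim\mathcal W+n^2-n<\dim\mathcal U$, so a nonzero polynomial vanishes on it. By Lemma \ref{l_dense}, $\mathcal W$ cannot be reached with bounded condition number.
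\medskip

(a) In all five problems the tridiagonal elements have real codimension $2(n-1)(n-2)$, which exceeds $n^2-n$ if $n\ge5$.

Let $n\le4$. For similarity the assertion is Pati's theorem \cite{pati}, and for Hermitian pairs we apply that theorem to $A+iB$. For the other types we use Chern classes, following the method of An and Djokovi\'c \cite{an-dok}.

The manifold of ordered decompositions of $\mathbb C^n$ into orthogonal lines carries tautological line bundles $\mathcal L_1,\dots,\mathcal L_n$. A pair of bilinear forms defines a section of the sum of two copies of each $(\mathcal L_i\otimes\mathcal L_j)^*$ with $j-i\ge2$. A zero of this section gives a unitary tridiagonalization. A zero exists if the top Chern class $\prod_{j-i\ge2}(x_i+x_j)^2$ is nonzero, where $x_i:=c_1(\mathcal L_i^*)$.

The cohomology ring is $\mathbb Z[x_1,\dots,x_n]$ modulo the symmetric polynomials without constant term. A monomial of degree $\binom n2$ vanishes in it unless its exponents are a permutation of $(n-1,\dots,0)$; in that case it is the sign of the permutation times a fixed generator. For $n=3$ our class is $x_2^2\ne0$. For $n=4$ it is
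\begin{align*}
(x_1+x_3)^4(x_1+x_4)^2&=12x_1^3x_3^2x_4+4x_1^3x_3x_4^2+8x_1^2x_3^3x_4+4x_1x_3^3x_4^2\\
&=(12-4-8+4)\,x_1^3x_3^2x_4\ne0.
\end{align*}

(b) If $N\ge n(n+1)/2$, use Schur's triangular form. Otherwise the $N$-sparse matrices have real codimension $2(n^2-N)>n^2-n$.
\medskip

(c) Put $L:=\lfloor n^2/(C_0N)\rfloor$. If $L=0$, take $A=0$. Otherwise apply Theorem \ref{t_main}(I) in the single case with $\tau=1/n$.

Consider the spans in \eqref{kry} for all $j\ge0$. Their successive orthogonal differences have dimension at most $2r$. The orthogonal complement of their union splits into mutually orthogonal $U$-invariant subspaces of dimension at most $2$. Pass to an orthonormal basis adapted to all these pieces; the conclusion of Theorem \ref{t_main} is not affected. Now $U=[u_{ij}]$ and $M=\diag(m_1,\dots,m_n)$, and $u_{ij}\ne0$ implies
\[
|i-j|<4r\le n/L\le2C_0N/n,\qquad m_j/m_i\in\{n^{-1},1,n\}.
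\]
Round each $u_{ij}$ toward zero to a multiple of $1/(12n^4)$. This gives $U+E$ with $\|E\|\le1/(12n^3)=\delta/\ell^2$. The matrix
\[
A:=12n^5M^{-1}(U+E)M
\]
has integer entries of modulus at most $12n^6$ and has the stated bandwidth. If $S^{-1}AS$ is $N$-sparse, then Theorem \ref{t_main} with $T_1=I$ gives $\kappa(S)>n^{L-2}/144\ge n^{n^2/(C_0N)-11}$.
\end{proof}

\begin{remark}
In case (I) of Theorem \ref{t_main}, sparsity was used only to parametrize $T$ in Step 4. Hence the lower bound in Theorem \ref{t_sim}(a) also holds for reduction to any union of $n^{O(N)}$ families, each given by polynomials of degree $n^{O(1)}$ in $O(N)$ parameters. Examples are Toeplitz matrices, products of matrices with $N$ nonzero entries in total, and sums of an $N$-sparse matrix and a matrix of rank at most $N/n$. We have not determined the exact coefficient of $N/n^2$ in the exponent.
\end{remark}

\end{document}
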